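\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dee}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dm}{dm}
\DeclareMathOperator{\bd}{\mathtt{BD}}
\DeclareMathOperator{\df}{\mathtt{DF}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Hyperlinear approximations to amenable groups come from a single F{\o}lner set}
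\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that a hyperlinear approximation to an amenable group is close to a sum of copies of the permutation model on one F{\o}lner set, under hypotheses which are polynomial in the size of that set and in the desired accuracy. This replaces the recursive tower of F{\o}lner sets in a theorem of Burton, Chaudkhari, Juschenko and Muliarchyk. The underlying estimate is linear up to a logarithm, is uniform over all groups, and holds for arbitrary characters. We give examples showing that the logarithm in this estimate is necessary and that, in high dimensions, our tolerance is optimal up to logarithmic factors. The conjugating unitary is the polar part of a Gaussian matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hyperlinear and sofic approximations}

A sofic approximation models a group by permutations of a finite set, and a hyperlinear approximation models it by unitary matrices; see \cite{pestov} for a survey. Permutation matrices turn the first kind of model into the second. One cannot expect to reverse this in general, since Burton and Juschenko \cite{BJ} have recently announced hyperlinear groups which are not sofic. For amenable groups it can be reversed, and this article determines how accurate a unitary model has to be for this to happen.

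We use the definitions of \cite{BCJM}. All Hilbert spaces are complex and, apart from $\ell^2(G)$, finite dimensional. We write $\dm(\cH)$ for the dimension of $\cH$ and $\Un(\cH)$ for its unitary group. The symbols $\tr$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\tr}$ denote the unnormalized trace, Hilbert--Schmidt norm and trace norm. For an operator $s$ on $\cH$ we also use the normalized quantities
\[ \tau(s) = \frac{\tr(s)}{\dm(\cH)}, \qquad \|s\|_p = \tau(|s|^p)^{1/p}. \]
The letters $C$ and $c$ denote positive absolute constants, whose values may change from one occurrence to the next.

\begin{definition} Let $F$ be a finite subset of a countable group $G$ and let $\delta>0$. A map $\sigma$ from $G$ to the permutations of a finite set $V$ is an $(F,\delta)$\textbf{-sofic approximation} if the following hold.
\begin{itemize}
\item For $g,h \in F$, the permutations $\sigma(g)\sigma(h)$ and $\sigma(gh)$ differ on at most $\delta|V|$ points.
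\item For distinct $g,h \in F$, the permutations $\sigma(g)$ and $\sigma(h)$ agree on at most $\delta|V|$ points.
\end{itemize}
\end{definition}

\begin{definition} \label{def.hyp} A map $\alpha:G \to \Un(\cH)$ is an $(F,\delta)$\textbf{-hyperlinear approximation} if the following hold.
\begin{itemize}
\item For $g,h \in F$ we have $\|\alpha(g)\alpha(h)-\alpha(gh)\|_2^2 \leq \delta$.
\item For distinct $g,h \in F$ we have $|\tau(\alpha(h^{-1}g))| \leq \delta$.
\end{itemize}
A map $\beta:G \to \Un(\cH)$ is \textbf{induced from} $\sigma$ if there is an orthonormal basis of $\cH$, indexed by $V$, which each $\beta(g)$ permutes according to $\sigma(g)$.
\end{definition}

The sofic approximations we produce are the most familiar ones.

\begin{definition} Let $\Phi \subseteq G$ have $n \geq 1$ elements, and write a positive integer $d$ as $mn+r$ with $0 \leq r<n$. For each $g \in G$, fix a permutation of $\Phi$ which sends $x$ to $gx$ whenever $gx \in \Phi$. The \textbf{F{\o}lner model} $\sigma_{\Phi,d}$ acts by these permutations on $m$ disjoint copies of $\Phi$, and acts trivially on $r$ further points. \end{definition}

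\subsection{Statement and discussion of main results} \label{sec.stat}

Let $G$ be amenable, let $E \subseteq G$ be finite and let $\epsilon>0$. Burton, Chaudkhari, Juschenko and Muliarchyk \cite[Theorem 1.1]{BCJM}, following \cite{burton}, show that for suitable $F$ and $\delta$ every $(F,\delta)$-hyperlinear approximation is $\epsilon$-close on $E$ to one induced from an $(E,\epsilon)$-sofic approximation. As they explain, the existence of $F$ and $\delta$ also follows from Connes' theorem \cite{connes}, and their contribution is to make it effective. Their construction has on the order of $\epsilon^{-2}\log(1/\epsilon)$ rounds. Each round chooses a F{\o}lner set for the output of the previous round and passes through a tolerance exponentially small in its size. The description is uniform over torsion-free groups. We know of no better effective result for general amenable groups.

Our first theorem needs one F{\o}lner set, has polynomial bounds and makes no distinction for torsion.

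\begin{theorem} \label{thm.main} There is an absolute constant $c_0>0$ with the following property. Let $E$ be a finite subset of a countable group $G$ and let $0<\epsilon \leq 1/2$. Set $\nu = c_0\epsilon/\log(1/\epsilon)$, and let $\Phi \subseteq G$ be a nonempty finite set such that
\[ |g\Phi \triangle \Phi| \leq \nu|\Phi| \qquad (g \in E). \]
(Such a set exists whenever $G$ is amenable.) Write $n = |\Phi|$ and $D = \lceil n\nu^{-10} \rceil$. Let $\alpha:G \to \Un(\cH)$ be an $(F,\delta)$-hyperlinear approximation, where one of the following holds.
\begin{description}
\item[(a)] We have $F = E \cup \Phi \cup \Phi^{-1}\Phi$ and $\delta = \nu^2/n$, and $\dm(\cH) \geq D$.
\item[(b)] We have $F = E \cup \Phi \cup \Phi^{-1}\Phi \cup \Psi \cup \Psi^{-1}\Psi$ and $\delta = c_0D^{-3}$, where $\Psi$ is any subset of $G$ with $\min\{|G|,2D^2\}$ elements. The dimension is unrestricted.
\end{description}
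Then there is a map $\beta:G \to \Un(\cH)$, induced from an $(E,\epsilon)$-sofic approximation, such that
\[ \|\alpha(g)-\beta(g)\|_{\HS}^2 \leq \epsilon \dm(\cH) \qquad (g \in E). \]
If $\dm(\cH) \geq D$, the sofic approximation is $\sigma_{\Phi,\dm(\cH)}$. Otherwise $G$ is finite and it is a free action of $G$.
\end{theorem}

Clause (b) has the same conclusion as the theorem of \cite{BCJM}, with $|F \setminus E|$ and $1/\delta$ bounded by a universal polynomial in $n$ and $1/\epsilon$. For example, suppose $G$ has polynomial growth and $E$ is a symmetric generating set. The balls $B_r$ cannot satisfy $|B_{r+1}|>(1+\nu/2)|B_r|$ for all $r$ up to a large multiple of $\nu^{-2}$. So $\Phi$ can be taken to be a ball of radius $O(\nu^{-2})$, and then $|F|$ and $1/\delta$ are polynomial in $1/\epsilon$.

Theorem \ref{thm.main} comes from an inequality which holds for arbitrary maps into $\Un(\cH)$ and separates the sources of error. Define $\psi(0) = 0$ and
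\[ \psi(t) = t\log(2+1/t) \qquad (t>0). \]
This function is increasing and $\psi(t)/t$ is decreasing, so $\psi(\lambda t) \leq \lambda\psi(t)$ for $\lambda \geq 1$.

\begin{definition} A \textbf{weight} on $G$ is a function $f:G \to [0,\infty)$ with finite support $\Phi$ such that $\sum_h f(h)^2 = 1$. For $g \in G$ and a map $\alpha:G \to \Un(\cH)$, we define the \textbf{boundary}, the \textbf{defect} and the \textbf{Gram matrix} by
\begin{align*}
\bd_f(g) &= \sum_{h \in G} |f(gh)-f(h)|^2, \\
\df_f(\alpha,g) &= \sum_{h \in \Phi} f(h)^2 \|\alpha(g)\alpha(h)-\alpha(gh)\|_2^2, \\
\rho_f(\alpha) &= \Bigl( f(h)f(k)\,\tau(\alpha(h)^\ast\alpha(k)) \Bigr)_{h,k \in \Phi}.
\end{align*}
\end{definition}

When $f$ is constant on $\Phi$ we have $\bd_f(g) = |g\Phi \triangle \Phi|/|\Phi|$.

\begin{theorem} \label{thm.est} Let $G$ be a countable group, let $f$ be a weight whose support $\Phi$ has $n$ elements, let $\dm(\cH) = d$ and let $\alpha:G \to \Un(\cH)$ be any map.
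\begin{description}
\item[(a)] If $f$ is constant on $\Phi$, there is a map $\beta:G \to \Un(\cH)$ induced from $\sigma_{\Phi,d}$ such that for all $g \in G$:
\[ \|\alpha(g)-\beta(g)\|_2^2 \leq C\psi\Bigl( \bd_f(g) + \df_f(\alpha,g) + \|\rho_f(\alpha)-I/n\|_{\tr} + (n/d)^{1/10} \Bigr). \]
\item[(b)] For every map $\beta:G \to \Un(\cH)$ there is $U \in \Un(\cH)$ such that for all $g \in G$:
\begin{multline*} \|\alpha(g)-U\beta(g)U^\ast\|_2^2 \leq C\psi\Bigl( \bd_f(g) + \df_f(\alpha,g) + \df_f(\beta,g) \\ + \|\rho_f(\alpha)-\rho_f(\beta)\|_{\tr} + (n/d)^{1/10} \Bigr). \end{multline*}
\end{description}
\end{theorem}

In Clause (b) the traces of $\alpha$ and $\beta$ need only be close to each other, and they need not be small. Our last theorem shows that little room is left in these bounds. Call a family of operators \textbf{real} if all its members have real matrices in one orthonormal basis. A map induced from a sofic approximation is real.

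\begin{theorem} \label{thm.sharp} The following lower bounds hold.
\begin{description}
\item[(a)] Let $0<\epsilon \leq 1/208$ and let $G = \mathbb{Z}/p\mathbb{Z}$ for a prime $p \equiv 3 \pmod 4$. There are $(G,10^4\epsilon^2/p)$-hyperlinear approximations $\alpha$ of arbitrarily large dimension such that $\max_{g \in G}\|\alpha(g)-\beta(g)\|_2^2>\epsilon$ for every real map $\beta$.
\item[(b)] Let $G = \mathbb{Z}^2$, with standard generators $e_1,e_2$. For arbitrarily small $t>0$ there are a weight $f$ and, in arbitrarily large dimensions, a map $\alpha$ and a permutation representation $\beta$ with the following properties. The argument of $\psi$ in Theorem \ref{thm.est}(b) is at most $t$ for $g \in \{e_1,e_2\}$. However, every pair of unitaries $u',v'$ which is real or commuting satisfies
\[ \|\alpha(e_1)-u'\|_2^2 + \|\alpha(e_2)-v'\|_2^2 \geq c\,\psi(t). \]
\end{description}
\end{theorem}

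Taking $E = \Phi = G$ in Clause (a) shows that the tolerance $\delta = \nu^2/n$ in Theorem \ref{thm.main}(a) is optimal, as a function of $n$ and $\epsilon$, up to a factor of order $\log^2(1/\epsilon)$. Clause (b) shows that $\psi$ is the optimal modulus in Theorem \ref{thm.est}(b), even if one asks only for proximity to \emph{some} permutation matrices.

\begin{remark} We do not know whether the logarithm is needed for constant weights. We also make no claim that the exponent $1/10$, or the value of $\delta$ in Theorem \ref{thm.main}(b), is optimal. \end{remark}

\subsection{Applications of main results}

\subsubsection{Uniqueness of approximations}

Elek and Szab\'o \cite{ES} proved that the sofic approximations of an amenable group are asymptotically unique up to conjugacy, and the unitary counterpart follows from \cite{connes}. The sofic approximation in Theorem \ref{thm.main} depends on $\alpha$ only through its dimension, so the triangle inequality gives an effective version of the unitary statement.

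\begin{corollary} If $\alpha,\alpha':G \to \Un(\cH)$ both satisfy the hypotheses of Theorem \ref{thm.main} for the same $E$, $\epsilon$ and $\Phi$, there is $U \in \Un(\cH)$ with $\|\alpha(g)-U\alpha'(g)U^\ast\|_2^2 \leq 4\epsilon$ for all $g \in E$. \end{corollary}

\subsubsection{Hilbert--Schmidt stability}

Hadwin and Shulman \cite{HS} showed that an amenable group is Hilbert--Schmidt stable exactly when its characters are limits of normalized traces of finite dimensional representations. Dogon and Vidick \cite{DV} point out that the ultraproduct in this argument discards all quantitative information. The next result makes the passage from traces to matrices effective in high dimensions.

\begin{corollary} \label{cor.stab} Let $E,\epsilon,\Phi,D,F,\delta$ be as in Theorem \ref{thm.main}(a). Suppose $\alpha:G \to \Un(\cH)$ satisfies the first condition of Definition \ref{def.hyp}, and $\pi$ is a $k$-dimensional unitary representation of $G$ with
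\[ |\tau(\alpha(g))-\tau(\pi(g))| \leq \sqrt{\delta} \qquad (g \in \Phi^{-1}\Phi). \]
If $\dm(\cH) \geq \max\{D,2k/\sqrt{\delta}\}$, there is a representation $\beta$ on $\cH$, equivalent to a sum of copies of $\pi$ and of the trivial representation, with $\|\alpha(g)-\beta(g)\|_2^2 \leq \epsilon$ for all $g \in E$.
\end{corollary}

If $\pi$ is a permutation representation, free or not, then so is $\beta$. The corollary does not recover the polynomial stability of the lamplighter group proved in \cite{DV}, because the F{\o}lner sets of that group are exponentially large.

\subsection{Outline of proofs}

The proof in \cite{BCJM} builds an orthonormal basis by repeatedly adding the orbit of a random vector. We instead choose all the random data at once and orthogonalize only at the end. The following notion lets us treat both clauses of Theorem \ref{thm.est} together.

\begin{definition} Let $\Phi \subseteq G$ be finite and nonempty, and let $\dm(\cH) = d$. A \textbf{frame over} $\Phi$ is a family $a = (a_h)_{h \in \Phi}$ of operators from a Hilbert space $\cK_a$ to $\cH$ such that $\sum_h a_ha_h^\ast = I$. It is \textbf{two-sided} if also $\sum_h a_h^\ast a_h = I$. We put $a_h = 0$ for $h \notin \Phi$, and for $u \in \Un(\cH)$ and $g \in G$ we define
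\[ \rho_a = \Bigl( \frac{\tr(a_h^\ast a_k)}{d} \Bigr)_{h,k \in \Phi}, \qquad \Delta_a(u,g) = \frac{1}{d}\sum_{h \in G} \|ua_h-a_{gh}\|_{\HS}^2. \]
\end{definition}

The matrix $\rho_a$ is positive semidefinite with trace one.

\begin{lemma}[Main lemma] \label{lem.main} Let $a$ and $b$ be frames over $\Phi$, with $a$ two-sided, and assume $n = |\Phi| \leq d$. Given a list of at most $2d$ triples $(u,v,g) \in \Un(\cH) \times \Un(\cH) \times G$, there is $U \in \Un(\cH)$ such that every triple in the list satisfies
\[ \|uU-Uv\|_2^2 \leq C\psi\Bigl( \Delta_a(u,g)+\Delta_b(v,g)+\|\rho_a-\rho_b\|_{\tr}+(n/d)^{1/10} \Bigr). \]
\end{lemma}

We first build a Gaussian operator $T$ with $\E TT^\ast = \E T^\ast T = I$ which almost intertwines $u$ and $v$, and then take $U$ to be its polar part. A worst-case perturbation bound for polar parts would lose a power, because $T$ has small singular values. Computing the correlations between resolvents shows that each dyadic range of singular values contributes only linearly, and this gives $\psi$.

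Several ingredients have well-known origins. Producing an almost central vector from the square root of an almost invariant density goes back to Connes \cite{connes}. Passing from a family of approximate intertwiners to a unitary is the strategy of Haagerup's proof \cite{haagerup} of Connes' theorem. Taking the polar part of a Gaussian combination is a rounding method from optimization; see \cite{BKS}. Our resolvent calculations follow the method of Haagerup and Thorbj{\o}rnsen \cite{HT}, and the smallness parameter we use is essentially that of Bandeira, Boedihardjo and van Handel \cite{BBvH}.

The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec.lin} records three facts from linear algebra.
\item Section \ref{sec.gauss} estimates resolvents and commutators of self-adjoint Gaussian operators.
\item Section \ref{sec.cons} constructs $T$, rounds it to a unitary and proves Lemma \ref{lem.main}.
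\item Section \ref{sec.proofs} deduces Theorems \ref{thm.est} and \ref{thm.main} and Corollary \ref{cor.stab}.
\item Section \ref{sec.sharp} proves Theorem \ref{thm.sharp}. It is independent of Sections \ref{sec.lin}--\ref{sec.proofs}.
\end{itemize}

\section{Linear algebraic estimates} \label{sec.lin}

\subsection{Lipschitz functions of operators}

The following is standard, and Clause (b) is the inequality of Araki and Yamagami \cite{AY}.

\begin{proposition} \label{prop.lip} Let $\varphi:\mathbb{R} \to \mathbb{R}$ be $L$-Lipschitz.
\begin{description}
\item[(a)] For self-adjoint $x,y$ we have $\|\varphi(x)-\varphi(y)\|_{\HS} \leq L\|x-y\|_{\HS}$. In particular $\|[w,\varphi(x)]\|_2 \leq L\|[w,x]\|_2$ for unitary $w$.
\item[(b)] For operators $Z_1,Z_2$ between the same two Hilbert spaces we have
\[ \|(Z_1Z_1^\ast)^{1/2}-(Z_2Z_2^\ast)^{1/2}\|_{\HS}^2 \leq 2\|Z_1-Z_2\|_{\HS}^2. \]
\end{description}
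\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.lip}] Let $(\zeta_j)$ and $(\zeta'_k)$ be orthonormal eigenbases of $x$ and $y$, with eigenvalues $\lambda_j$ and $\mu_k$. Then
\[ \|\varphi(x)-\varphi(y)\|_{\HS}^2 = \sum_{j,k} |\varphi(\lambda_j)-\varphi(\mu_k)|^2|\langle \zeta_j,\zeta'_k \rangle|^2, \]
and comparing with the same formula for the identity function gives the first claim. For the commutator take $y = wxw^\ast$. For Clause (b), apply Clause (a) to the absolute value and the operators $\left(\begin{smallmatrix} 0 & Z_j \\ Z_j^\ast & 0 \end{smallmatrix}\right)$, and keep the upper left block. \end{proof}

\subsection{Gram matrix bounds}

\begin{proposition} \label{prop.gram} Let $f$ be a weight whose support $\Phi$ has $n$ elements, and let $Q$ be a $\Phi \times \Phi$ matrix whose entries have modulus at most $s$. Then the matrix $(f(h)f(k)Q_{hk})$ has trace norm at most $s\sqrt{n}$. \end{proposition}

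\begin{proof}[Proof of Proposition \ref{prop.gram}] If $P$ is the diagonal matrix with entries $f(h)$, then $\|PQP\|_{\tr} \leq \|P\|_{\HS}\|QP\|_{\HS} \leq s\sqrt{n}$. \end{proof}

The next proposition is the Welch bound.

\begin{proposition} \label{prop.welch} If $u_1,\ldots,u_N \in \Un(\cH)$ satisfy $|\tau(u_j^\ast u_k)| \leq s$ for $j \neq k$, then $\dm(\cH)^2 \geq (N^{-1}+s^2)^{-1}$. \end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.welch}] The matrix $Q = (\tau(u_j^\ast u_k))$ is positive semidefinite of rank at most $\dm(\cH)^2$. Hence $N^2 = \tr(Q)^2 \leq \dm(\cH)^2\tr(Q^2) \leq \dm(\cH)^2(N+N^2s^2)$. \end{proof}

\section{Analysis of Gaussian operators} \label{sec.gauss}

\subsection{Definition and fluctuation estimate}

\begin{definition} A \textbf{Gaussian operator} is a finite sum $T = \sum_j \xi_jT_j$, where the $T_j$ are fixed operators on a Hilbert space and the $\xi_j$ are independent standard real Gaussian variables. It is \textbf{balanced} if $\E TT^\ast = \E T^\ast T = I$. It is $\vartheta$\textbf{-diffuse} if $\|\sum_j t_jT_j\|_{\HS}^2 \leq \vartheta\sum_j t_j^2$ for all real $t_j$. \end{definition}

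We use two classical facts about a Lipschitz function $Y$ of $(\xi_j)$ with values in a Euclidean space. These are the integration by parts formula $\E[\xi_jY] = \E[\partial_jY]$ and the Poincar\'e inequality $\E\|Y-\E Y\|^2 \leq \E\sum_j\|\partial_jY\|^2$.

Throughout Section \ref{sec.gauss} we fix $0<\gamma \leq 1$ and a balanced $\vartheta$-diffuse Gaussian operator $S = \sum_j \xi_jS_j$ on a space of dimension $N$, with each $S_j$ self-adjoint. Write $\langle x,x' \rangle = \tau(x'^\ast x)$ and
\[ \Theta(x) = \sum_j S_jxS_j. \]
The map $\Theta$ is unital, completely positive and self-adjoint for $\langle \cdot,\cdot \rangle$. Thus it preserves $\tau$ and is a contraction for both $\|\cdot\|_{\op}$ and $\|\cdot\|_2$. The matrix $(\tr(S_jS_k))$ is real and symmetric with norm at most $\vartheta$, so the diffuseness inequality extends to complex $t_j$.

\begin{proposition} \label{prop.fluct} Let $Y$ be a smooth operator-valued function of $(\xi_j)$. Suppose that at every point there is a complex linear map $\mathcal{D}$, of norm at most $L$ for $\|\cdot\|_{\HS}$, with $\partial_jY = \mathcal{D}(S_j)$ for all $j$. Then $\E\|\Theta(Y-\E Y)\|_2^2 \leq L^2\vartheta^2$. \end{proposition}

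\begin{proof}[Proof of Proposition \ref{prop.fluct}] As an operator on the Hilbert space of matrices, $\Theta$ is $\sum_j S_j \otimes \overline{S_j}$. Its squared Hilbert--Schmidt norm is therefore
\[ \sum_{j,k}|\tr(S_jS_k)|^2 \leq \vartheta\sum_j \tr(S_j^2) = \vartheta N. \]
The map $(t_j) \mapsto \mathcal{D}(\sum_j t_jS_j)$ has norm at most $L\sqrt{\vartheta}$. The sum $\sum_j\|\Theta(\partial_jY)\|_{\HS}^2$ is the squared Hilbert--Schmidt norm of the composition of this map with $\Theta$, so it is at most $L^2\vartheta^2N$. Now apply the Poincar\'e inequality to $\Theta(Y)$ and divide by $N$. \end{proof}

\subsection{Resolvent estimates}

For $y \in [\gamma,1]$ define
\[ R_y^{\pm} = (y \pm iS)^{-1}, \qquad M_y = \E\bigl[y(y^2+S^2)^{-1}\bigr], \]
and let $m_y$ be the positive root of $m(y+m) = 1$. We have $\|R_y^\pm\|_{\op} \leq \gamma^{-1}$. Since $S$ and $-S$ have the same distribution, $\E R_y^\pm = M_y$. We also note that
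\begin{equation} \label{eq.m} \frac{1}{2} \leq m_y \leq 1, \qquad 1-m_y = \frac{ym_y}{1+m_y} \geq \frac{y}{3}. \end{equation}

\begin{proposition} \label{prop.one} For $y \in [\gamma,1]$ we have $\|M_y-m_yI\|_2 \leq \sqrt{2}\,\vartheta\gamma^{-5}$. \end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.one}] Abbreviate $R = R_y^+$, $M = M_y$ and $m = m_y$. We have $\partial_jR = -iRS_jR$. Taking expectations in $I = yR+iSR$ and integrating by parts gives $I = yM+\E[\Theta(R)R]$. Equivalently,
\begin{equation} \label{eq.dyson} yM+\Theta(M)M = I-Z, \qquad Z = \E[\Theta(R-M)R]. \end{equation}
Proposition \ref{prop.fluct} with $L = \gamma^{-2}$ gives $\|Z\|_2 \leq \vartheta\gamma^{-3}$.

By operator convexity of the inverse, $M \geq y(y^2+\E S^2)^{-1} \geq (\gamma/2)I$. So $m$ and all eigenvalues of $M$ lie in $[\gamma/2,1/\gamma]$. Write the spectral decomposition as $M = \sum_k me^{h_k}P_k$ and put $\Lambda = \sum_k h_kP_k$. The numbers $p_{kl} = \tau(P_k\Theta(P_l))$ are nonnegative and symmetric in $k,l$, and $\sum_l p_{kl} = \tau(P_k)$. We have
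\begin{align}
\tau(\Theta(M)M\Lambda) &= \frac{m^2}{2}\sum_{k,l} p_{kl}\,e^{h_k+h_l}(h_k+h_l) \label{eq.cv-1} \\
&\geq \frac{m^2}{2}\sum_{k,l} p_{kl}(h_k+h_l) \label{eq.cv-2} \\
&= m^2\tau(\Lambda). \label{eq.cv-3}
\end{align}
In this chain,
\begin{itemize}
\item \eqref{eq.cv-1} uses the symmetry of $p_{kl}$,
\item \eqref{eq.cv-2} uses the inequality $he^h \geq h$, valid for all real $h$,
\item and \eqref{eq.cv-3} uses the formula for the row sums of $p_{kl}$.
\end{itemize}
Multiply \eqref{eq.dyson} by $\Lambda$ and take the trace. Since $1 = ym+m^2$, the chain above yields
\begin{equation} \label{eq.cv-4} \gamma\,\tau((M-mI)\Lambda) \leq y\,\tau((M-mI)\Lambda) \leq \|Z\|_2\|\Lambda\|_2. \end{equation}
By the mean value theorem, $me^{h_k}-m = \lambda_kh_k$ with $\lambda_k \in [\gamma/2,1/\gamma]$. Hence $\tau((M-mI)\Lambda)$ is at least $(\gamma/2)\|\Lambda\|_2^2$, and it is also at least $\gamma\|M-mI\|_2^2$. Inserting the first bound in \eqref{eq.cv-4} gives $\|\Lambda\|_2 \leq 2\gamma^{-2}\|Z\|_2$. Inserting the second then gives $\|M-mI\|_2^2 \leq 2\gamma^{-4}\|Z\|_2^2$, as required. \end{proof}

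Now let $K_y = S(y^2+S^2)^{-1} = \frac{i}{2}(R_y^+-R_y^-)$.

\begin{proposition} \label{prop.two} Let $y,y' \in [\gamma,1]$, let $q = m_ym_{y'}$ and let $w$ be a fixed unitary. Then
\[ \Bigl\| \E[K_ywK_{y'}]-\sum_{k \geq 1 \text{ odd}} q^{k+1}\Theta^k(w) \Bigr\|_2 \leq 24\,\vartheta\gamma^{-8}. \]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.two}] Fix a sign $s \in \{1,-1\}$. Put $R = R_y^+$, $R' = (y'+isS)^{-1}$, $Y = RwR'$ and $\Gamma_s = \E Y$. Then $\|Y\|_{\op} \leq \gamma^{-2}$ and $\partial_jY = -iRS_jY-isYS_jR'$. Integrating by parts in the identity $wR' = yY+iSY$ gives
\begin{equation} \label{eq.two} wM_{y'} = y\Gamma_s+\E[\Theta(R)Y]+s\,\E[\Theta(Y)R']. \end{equation}
We simplify three of these terms using Propositions \ref{prop.fluct} and \ref{prop.one}.
\begin{itemize}
\item We have $\|wM_{y'}-m_{y'}w\|_2 \leq \sqrt{2}\,\vartheta\gamma^{-5}$.
\item Since $\Theta(R)-m_yI = \Theta(R-M_y)+\Theta(M_y-m_yI)$, we have
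\[ \|\E[\Theta(R)Y]-m_y\Gamma_s\|_2 \leq \gamma^{-2}\bigl(\vartheta\gamma^{-2}+\sqrt{2}\,\vartheta\gamma^{-5}\bigr). \]
\item We have $\E[\Theta(Y)R']-m_{y'}\Theta(\Gamma_s) = \E[\Theta(Y-\Gamma_s)R']+\Theta(\Gamma_s)(M_{y'}-m_{y'}I)$. Taking $L = 2\gamma^{-3}$, we see that this has norm at most $2\vartheta\gamma^{-4}+\sqrt{2}\,\vartheta\gamma^{-7}$.
\end{itemize}
These errors sum to at most $8\vartheta\gamma^{-7}$. Multiplying \eqref{eq.two} by $m_y = (y+m_y)^{-1}$, we obtain $\|\Gamma_s+sq\Theta(\Gamma_s)-qw\|_2 \leq 8\vartheta\gamma^{-7}$. By \eqref{eq.m} we have $1-q \geq \gamma/3$, and so
\[ \Bigl\| \Gamma_s-\sum_{k \geq 0}(-s)^kq^{k+1}\Theta^k(w) \Bigr\|_2 \leq 24\,\vartheta\gamma^{-8}. \]
Finally, the symmetry of the distribution of $S$ gives $\E[K_ywK_{y'}] = \frac{1}{2}(\Gamma_{-1}-\Gamma_1)$. \end{proof}

\subsection{Commutator estimate}

We approximate the sign function by the $\gamma^{-1}$-Lipschitz function
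\[ \varphi_\gamma(x) = \frac{2}{\pi}\arctan(x/\gamma). \]

\begin{proposition} \label{prop.comm} Let $w$ be a fixed unitary and let $\varepsilon = \E\|[w,S]\|_2^2$. Then
\[ \E\|[w,\varphi_\gamma(S)]\|_2^2 \leq C\bigl(\psi(\varepsilon)+\vartheta\gamma^{-8}\bigr). \]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.comm}] We have
\[ \frac{\pi}{2}\varphi_\gamma(S) = \arctan(S)+\int_\gamma^1 K_y \dee y. \]
Proposition \ref{prop.lip}(a) gives $\E\|[w,\arctan(S)]\|_2^2 \leq \varepsilon$, so it remains to treat the integral.

Note that $\varepsilon = 2-2\langle \Theta(w),w \rangle$. The spectrum of $\Theta$ lies in $[-1,1]$, and on this interval $1-\lambda^k \leq k(1-\lambda)$. By the spectral theorem,
\begin{equation} \label{eq.markov} 2-2\langle \Theta^k(w),w \rangle \leq \min\{k\varepsilon,4\}. \end{equation}
Let $y,y' \in [\gamma,1]$, $q = m_ym_{y'}$ and $r = \max\{y,y'\}$. We have
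\begin{align}
\E\langle [w,K_y],[w,K_{y'}] \rangle &= \E\bigl[ 2\tau(K_yK_{y'})-\tau(w^\ast K_ywK_{y'})-\tau(w^\ast K_{y'}wK_y) \bigr] \nonumber \\
&\leq \sum_{k \geq 1 \text{ odd}} q^{k+1}\bigl(2-2\langle \Theta^k(w),w \rangle\bigr)+96\,\vartheta\gamma^{-8} \label{eq.cm-1} \\
&\leq \min\Bigl\{ \frac{\varepsilon}{(1-q)^2},\frac{4}{1-q} \Bigr\}+96\,\vartheta\gamma^{-8} \label{eq.cm-2} \\
&\leq 12\min\{\varepsilon r^{-2},r^{-1}\}+96\,\vartheta\gamma^{-8}. \label{eq.cm-3}
\end{align}
All these quantities are real, and
\begin{itemize}
\item \eqref{eq.cm-1} comes from Proposition \ref{prop.two}, applied to the unitaries $I$ and $w$,
\item \eqref{eq.cm-2} comes from \eqref{eq.markov},
\item and \eqref{eq.cm-3} holds because \eqref{eq.m} gives $1-q \geq r/3$.
\end{itemize}
Integrating over $y$ and $y'$, we conclude that
\[ \E\Bigl\| \Bigl[ w,\int_\gamma^1 K_y \dee y \Bigr] \Bigr\|_2^2 \leq 24\int_0^1 \min\{\varepsilon/r,1\} \dee r+96\,\vartheta\gamma^{-8}. \]
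The last integral equals $\varepsilon(1+\log(1/\varepsilon))$ when $0<\varepsilon \leq 1$, and it is at most $C\psi(\varepsilon)$ in all cases. \end{proof}

\section{Probabilistic construction lemmas} \label{sec.cons}

\subsection{Rounding lemma}

\begin{lemma} \label{lem.round} Let $T$ be a balanced $\vartheta$-diffuse Gaussian operator on a space $\cH$ of dimension $d$, and let $0<\gamma \leq 1$. Given a list of at most $2d$ pairs $(u,v)$ of unitaries, there is $U \in \Un(\cH)$ such that every pair in the list satisfies
\[ \|uU-Uv\|_2^2 \leq C\Bigl( \psi\bigl(\E\|uT-Tv\|_2^2\bigr)+\gamma+\vartheta\gamma^{-8} \Bigr). \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.round}] For an operator $x$ on $\cH$ write $\widehat{x} = \left(\begin{smallmatrix} 0 & x \\ x^\ast & 0 \end{smallmatrix}\right)$. If $w = u \oplus v$ then $\|[w,\widehat{x}]\|_2 = \|ux-xv\|_2$. The operator $S = \widehat{T}$ is balanced and $2\vartheta$-diffuse on a space of dimension $N = 2d$, so Section \ref{sec.gauss} applies to it with $2\vartheta$ in place of $\vartheta$.

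For each pair in the list, let $\zeta_w = \|[w,\varphi_\gamma(S)]\|_2$. By Proposition \ref{prop.lip}(a), this is a Lipschitz function of $(\xi_j)$ with constant at most $2\gamma^{-1}\sqrt{2\vartheta/N}$. Its variance is therefore at most $8\vartheta/(\gamma^2N)$. By Chebyshev's inequality and a union bound over at most $N$ pairs, with probability at least $3/4$ all pairs satisfy
\begin{equation} \label{eq.rd-1} \zeta_w \leq \E\zeta_w+\gamma^{-1}\sqrt{32\vartheta}. \end{equation}
Next, Proposition \ref{prop.one} gives $\E\,\tau(\gamma^2(\gamma^2+S^2)^{-1}) = \gamma\,\tau(M_\gamma) \leq \gamma+3\vartheta\gamma^{-4}$. By Markov's inequality, with probability at least $1/2$ we have
\begin{equation} \label{eq.rd-2} \tau\bigl(\gamma^2(\gamma^2+S^2)^{-1}\bigr) \leq 2\gamma+6\vartheta\gamma^{-4}. \end{equation}

Fix an outcome satisfying \eqref{eq.rd-1} and \eqref{eq.rd-2}, and choose a unitary $U$ with $T = U|T|$. Then $\widehat{U}$ is a self-adjoint unitary which commutes with $|S|$, and $S = \widehat{U}|S|$. As $\varphi_\gamma$ is odd, $\varphi_\gamma(S) = \widehat{U}\varphi_\gamma(|S|)$. For $x>0$ the angle $\phi = \arctan(\gamma/x)$ satisfies
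\[ 0 \leq 1-\varphi_\gamma(x) = \frac{2\phi}{\pi} \leq \sin\phi = \frac{\gamma}{\sqrt{\gamma^2+x^2}}, \]
and the resulting bound also holds at $x = 0$. Thus $\|\widehat{U}-\varphi_\gamma(S)\|_2^2$ is at most the left side of \eqref{eq.rd-2}. Since
\[ \|uU-Uv\|_2 = \|[w,\widehat{U}]\|_2 \leq \zeta_w+2\|\widehat{U}-\varphi_\gamma(S)\|_2, \]
the lemma follows from \eqref{eq.rd-1}, \eqref{eq.rd-2} and Proposition \ref{prop.comm}. \end{proof}

\subsection{Intertwining lemma}

\begin{lemma} \label{lem.int} Let $a$ and $b$ be frames over $\Phi$, with $a$ two-sided. Let $n = |\Phi|$, $d = \dm(\cH)$, $\eta = \|\rho_a-\rho_b\|_{\tr}$ and $0<\gamma \leq 1$. There is a balanced $2n/(\gamma d)$-diffuse Gaussian operator $T$ on $\cH$ such that for all $u,v \in \Un(\cH)$ and $g \in G$:
\[ \E\|uT-Tv\|_2^2 \leq 2\Delta_a(u,g)+2\Delta_b(v,g)+10\eta+20\gamma. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.int}] Let $\cM_a$ be the space of operators from $\cK_a$ to $\cH$, with inner product $\langle x,x' \rangle = \tr(x'^\ast x)/d$. Define $A:\ell^2(\Phi) \to \cM_a$ by sending the basis vector at $h$ to $a_h$, so that $A^\ast A = \rho_a$. Define $\cM_b$ and $B$ in the same way. Left multiplication by $u \in \Un(\cH)$ is a unitary on each of $\cM_a$ and $\cM_b$, which we denote by $L_u$.

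\medskip
\noindent\textbf{Step 1: an almost invariant operator.} Put
\[ \omega = \frac{\rho_a+\rho_b+|\rho_a-\rho_b|}{2}+\frac{\gamma}{n}I, \qquad z = \omega^{-1/2}, \qquad W = AzB^\ast, \qquad t = \frac{\eta}{2}+\gamma. \]
The matrices $x_a = \omega-\rho_a$ and $x_b = \omega-\rho_b$ are both at least $(\gamma/n)I$ and both have trace $t$. Since $\tr(\omega) = 1+t$, we find
\begin{equation} \label{eq.mass} \|W\|_{\HS}^2 = \tr\bigl(z(\omega-x_a)z(\omega-x_b)\bigr) = \tr(\omega)-2t+\tr(zx_azx_b) \geq 1-t. \end{equation}

Define
\[ Z:\ell^2(\Phi) \to \cM_a \oplus \cM_b \oplus \ell^2(\Phi) \oplus \ell^2(\Phi), \qquad Z\zeta = (A\zeta,B\zeta,x_a^{1/2}\zeta,x_b^{1/2}\zeta). \]
Then $Z^\ast Z = 2\omega$, so $(ZZ^\ast)^{1/2} = Z(2\omega)^{-1/2}Z^\ast$. The two blocks of this operator between $\cM_a$ and $\cM_b$ are $W/\sqrt{2}$ and its adjoint.

Extend $Z$ by zero to $\ell^2(G)$ and let $\lambda$ be the left regular representation. Put $L = L_u \oplus L_v \oplus I \oplus I$, $Z_1 = LZ$ and $Z_2 = Z\lambda(g)$. Both $Z_1$ and $Z_2$ are supported on $\ell^2(\Phi \cup g^{-1}\Phi)$, and
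\[ \|Z_1-Z_2\|_{\HS}^2 \leq \Delta_a(u,g)+\Delta_b(v,g)+4\tr(x_a)+4\tr(x_b). \]
Moreover $Z_1Z_1^\ast = LZZ^\ast L^\ast$ and $Z_2Z_2^\ast = ZZ^\ast$. Applying Proposition \ref{prop.lip}(b) and keeping the two blocks just described, we obtain
\begin{equation} \label{eq.inv} \|L_uWL_v^\ast-W\|_{\HS}^2 \leq 2\Delta_a(u,g)+2\Delta_b(v,g)+16t. \end{equation}

\medskip
\noindent\textbf{Step 2: randomization.} Let $X:\cK_b \to \cK_a$ have independent entries of the form $(\xi+i\xi')/\sqrt{2d}$, with $\xi,\xi'$ independent standard real Gaussians. For fixed operators $s$ on $\cK_b$ and $s'$ on $\cK_a$ we have
\begin{equation} \label{eq.gin} \E[XsX^\ast] = \frac{\tr(s)}{d}I, \qquad \E[X^\ast s'X] = \frac{\tr(s')}{d}I. \end{equation}
There is a linear map $V \mapsto T[V]$, from operators $\cM_b \to \cM_a$ to Gaussian operators on $\cH$, which sends the rank one operator $\langle \cdot,y \rangle x$ to $xXy^\ast$. Checking on rank one operators, and using \eqref{eq.gin} for the inner products, shows that
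\begin{equation} \label{eq.iso} \E\|T[V]\|_2^2 = \|V\|_{\HS}^2, \qquad u\,T[V]\,v^\ast = T[L_uVL_v^\ast]. \end{equation}
Let $T' = T[W] = \sum_{h,k} z_{hk}a_hXb_k^\ast$. By \eqref{eq.gin},
\[ \E T'T'^\ast = \sum_{h,h'}(z\rho_bz)_{hh'}\,a_ha_{h'}^\ast, \qquad \E T'^\ast T' = \sum_{k,k'}(z\rho_az)_{kk'}\,b_kb_{k'}^\ast. \]
Since $\rho_b \leq I$, we have $\omega \geq \rho_b+(\gamma/n)I \geq (1+\gamma/n)\rho_b$, and similarly for $\rho_a$. Hence $z\rho_bz$ and $z\rho_az$ are at most $(1+\gamma/n)^{-1}I$. By the frame identities, the same bound holds for $\E T'T'^\ast$ and $\E T'^\ast T'$. So the operators
\[ p_1 = I-\E T'T'^\ast, \qquad p_2 = I-\E T'^\ast T' \]
are positive contractions. They have the same normalized trace $\kappa = 1-\|W\|_{\HS}^2$, and together with \eqref{eq.mass} we get
\[ \frac{\gamma}{2n} \leq \kappa \leq t. \]

Let $X'$ be an operator on $\cH$, independent of $X$, with independent entries of the same form. Define
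\[ T'' = \kappa^{-1/2}p_1^{1/2}X'p_2^{1/2}, \qquad T = T'+T''. \]
By \eqref{eq.gin} we have $\E T''T''^\ast = p_1$ and $\E T''^\ast T'' = p_2$, so $T$ is balanced. Independence and \eqref{eq.iso} give
\[ \E\|uT-Tv\|_2^2 \leq \|L_uWL_v^\ast-W\|_{\HS}^2+4\kappa. \]
In view of \eqref{eq.inv} and $\kappa \leq t$, this is the asserted bound.

\medskip
\noindent\textbf{Step 3: diffuseness.} For every value of $X$ we have
\[ \|T'\|_{\HS}^2 \leq \sum_k\Bigl\|\sum_h z_{hk}a_hX\Bigr\|_{\HS}^2 \leq \|z\|_{\op}^2\sum_h\|a_hX\|_{\HS}^2 \leq \frac{n}{\gamma}\|X\|_{\HS}^2. \]
The first inequality uses $\sum_k b_kb_k^\ast = I$. The last uses $\omega \geq (\gamma/n)I$ and the two-sidedness of $a$. Also $\|T''\|_{\HS}^2 \leq (2n/\gamma)\|X'\|_{\HS}^2$. By Cauchy--Schwarz,
\[ \|T\|_{\HS}^2 \leq \frac{3n}{\gamma}\bigl(\|X\|_{\HS}^2+\|X'\|_{\HS}^2\bigr). \]
The quantity in parentheses is $1/(2d)$ times the sum of the squares of the underlying real Gaussian coordinates. So $T$ is $2n/(\gamma d)$-diffuse. \end{proof}

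\subsection{Proof of Lemma \ref{lem.main}}

\begin{proof}[Proof of Lemma \ref{lem.main}] Take $\gamma = (n/d)^{1/10}$. The operator given by Lemma \ref{lem.int} is $\vartheta$-diffuse with $\vartheta = 2\gamma^9$. Applying Lemma \ref{lem.round} to it gives a unitary $U$ with
\[ \|uU-Uv\|_2^2 \leq C\Bigl( \psi\bigl(2\Delta_a(u,g)+2\Delta_b(v,g)+10\eta+20\gamma\bigr)+3\gamma \Bigr) \]
for every triple in the list. The conclusion follows since $\psi$ is increasing, $\psi(20t) \leq 20\psi(t)$ and $\gamma \leq 2\psi(\gamma)$. \end{proof}

\section{Main proofs} \label{sec.proofs}

\subsection{Proof of Theorem \ref{thm.est}}

\begin{proof}[Proof of Theorem \ref{thm.est}] The left sides are at most $4$ and $\psi(1)>1$. So we may assume $n \leq d$, and we need only consider those $g$ with $\bd_f(g)<1$. Such an element satisfies $\sum_h f(h)f(gh)>1/2$. Since
\[ \sum_{g \in G}\sum_{h \in G} f(h)f(gh) = \Bigl(\sum_h f(h)\Bigr)^2 \leq n, \]
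there are at most $2n \leq 2d$ of them.

The operators $a_h = f(h)\alpha(h)$ form a two-sided frame with $\rho_a = \rho_f(\alpha)$. From the identity
\[ \alpha(g)a_h-a_{gh} = f(h)\bigl(\alpha(g)\alpha(h)-\alpha(gh)\bigr)+\bigl(f(h)-f(gh)\bigr)\alpha(gh) \]
we obtain
\begin{equation} \label{eq.frame} \Delta_a(\alpha(g),g) \leq 2\df_f(\alpha,g)+2\bd_f(g). \end{equation}
Clause (b) follows by applying Lemma \ref{lem.main} with $b_h = f(h)\beta(h)$ and the triples $(\alpha(g),\beta(g),g)$.

For Clause (a), write $d = mn+r$ with $0 \leq r<n$. Identify $\cH$ with $(\ell^2(\Phi) \otimes \mathbb{C}^m) \oplus \mathbb{C}^r$, and let $\beta_0$ be induced from $\sigma_{\Phi,d}$ in the standard basis. For $h \in \Phi$ define $b_h:\mathbb{C}^m \oplus \mathbb{C}^r \to \cH$ by
\[ b_h(x,y) = (\mathbf{1}_{\{h\}} \otimes x,\ n^{-1/2}y). \]
This is a frame. Writing $J$ for the all-ones matrix, we have $\rho_b = \frac{m}{d}I+\frac{r}{nd}J$, and so
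\[ \|\rho_b-I/n\|_{\tr} \leq \frac{2r}{d} \leq 2(n/d)^{1/10}. \]
We have $\beta_0(g)b_h = b_{gh}$ when $h$ and $gh$ both lie in $\Phi$, and $\|b_h\|_{\HS}^2 = d/n$ for $h \in \Phi$. Therefore $\Delta_b(\beta_0(g),g) = |g\Phi \triangle \Phi|/n = \bd_f(g)$. Apply Lemma \ref{lem.main} to the triples $(\alpha(g),\beta_0(g),g)$, use \eqref{eq.frame}, and put $\beta(g) = U\beta_0(g)U^\ast$. \end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

For finite groups in small dimensions we use the following theorem of Kazhdan \cite{kazhdan}. There is an absolute constant $C_1$ such that, if $G$ is finite and $\alpha:G \to \Un(\cH)$ satisfies $\|\alpha(g)\alpha(h)-\alpha(gh)\|_{\op} \leq s$ for all $g,h$, then some unitary representation $\pi$ on $\cH$ satisfies $\|\alpha(g)-\pi(g)\|_{\op} \leq C_1s$ for all $g$.

\begin{proof}[Proof of Theorem \ref{thm.main}] Since $1/\nu \leq 1/(c_0\epsilon^2)$, for $c_0 \leq 1$ we have
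\[ \psi(\nu) \leq c_0\epsilon\Bigl(2+\frac{\log(3/c_0)}{\log 2}\Bigr). \]
So, with $C$ the constant of Theorem \ref{thm.est}, we can choose $c_0 \leq 1/8$ such that for all $\epsilon \leq 1/2$:
\begin{equation} \label{eq.choice} C\psi(6\nu) \leq \epsilon, \qquad 2\nu \leq \epsilon, \qquad c_0+C_1\sqrt{c_0}<1. \end{equation}
Write $d = \dm(\cH)$. Whenever $h$ and $h^{-1}k$ lie in $F$, the first condition of Definition \ref{def.hyp} gives
\begin{equation} \label{eq.conv} |\tau(\alpha(h)^\ast\alpha(k))-\tau(\alpha(h^{-1}k))| \leq \|\alpha(k)-\alpha(h)\alpha(h^{-1}k)\|_2 \leq \sqrt{\delta}. \end{equation}
Hence $|\tau(\alpha(h)^\ast\alpha(k))| \leq 2\sqrt{\delta}$ for distinct $h,k \in \Phi$. In Clause (b) the same holds for distinct $h,k \in \Psi$.

\medskip
\noindent\textbf{Clause (a).} Let $f$ be the constant weight on $\Phi$. For $g \in E$, each of $\bd_f(g)$, $\df_f(\alpha,g)$ and $(n/d)^{1/10}$ is at most $\nu$. Proposition \ref{prop.gram} gives $\|\rho_f(\alpha)-I/n\|_{\tr} \leq 2\sqrt{n\delta} = 2\nu$. By Theorem \ref{thm.est}(a) and \eqref{eq.choice}, some $\beta$ induced from $\sigma = \sigma_{\Phi,d}$ satisfies $\|\alpha(g)-\beta(g)\|_2^2 \leq \epsilon$ on $E$.

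It remains to check that $\sigma$ is an $(E,\epsilon)$-sofic approximation. Each element of $E$ moves at most $\nu n/2$ points of $\Phi$ out of $\Phi$. Let $g,h \in E$ and $x \in \Phi$. If $hx$ and $ghx$ lie in $\Phi$ then $\sigma(g)\sigma(h)x = \sigma(gh)x$. If $g \neq h$ and $gx,hx$ lie in $\Phi$ then $\sigma(g)x \neq \sigma(h)x$. So each condition fails on at most $\nu n$ points in each copy of $\Phi$. Including the fewer than $n$ remaining points, each fails on at most $\nu d+n \leq 2\nu d \leq \epsilon d$ points.

\medskip
\noindent\textbf{Clause (b).} Here $\delta \leq \nu^2/n$, so Clause (a) applies if $d \geq D$. Assume $d<D$. If $|\Psi| = 2D^2$, Proposition \ref{prop.welch} would give $d^2 \geq (1/(2D^2)+4\delta)^{-1} \geq D^2$. Hence $G$ is finite and $F = \Psi = G$.

For all $g,h \in G$ we now have $\|\alpha(g)\alpha(h)-\alpha(gh)\|_{\op} \leq \sqrt{\delta d} \leq \sqrt{c_0}/D$. Kazhdan's theorem provides a representation $\pi$ with $\|\alpha(g)-\pi(g)\|_{\op} \leq C_1\sqrt{c_0}/D$ for all $g$. For nontrivial $g$ it follows that
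\[ |\tr(\pi(g))| \leq \delta d+C_1\sqrt{c_0}\,d/D<1. \]
The number $\tr(\pi(g))$ is an algebraic integer. Its Galois conjugates have the form $\tr(\pi(g^k))$ with $k$ coprime to the order of $g$, so they all have modulus less than one. Their product is an integer, which forces $\tr(\pi(g)) = 0$. Thus $\pi$ is a multiple of the regular representation, and so it is induced from a free action. Since $\|\alpha(g)-\pi(g)\|_2^2 \leq D^{-2} \leq \epsilon$, we can take $\beta = \pi$. \end{proof}

\subsection{Proof of Corollary \ref{cor.stab}}

\begin{proof}[Proof of Corollary \ref{cor.stab}] Let $\beta_0$ be a representation on $\cH$ consisting of $\lfloor \dm(\cH)/k \rfloor$ copies of $\pi$ and fewer than $k$ trivial summands. Its normalized trace differs from that of $\pi$ by at most $2k/\dm(\cH) \leq \sqrt{\delta}$. Together with \eqref{eq.conv}, this gives
\[ |\tau(\alpha(h)^\ast\alpha(h'))-\tau(\beta_0(h)^\ast\beta_0(h'))| \leq 3\sqrt{\delta} \qquad (h,h' \in \Phi). \]
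For the constant weight $f$ on $\Phi$, Proposition \ref{prop.gram} gives $\|\rho_f(\alpha)-\rho_f(\beta_0)\|_{\tr} \leq 3\nu$. Since $\beta_0$ has no defect, the argument of $\psi$ in Theorem \ref{thm.est}(b) is at most $6\nu$ for $g \in E$. Now use \eqref{eq.choice}. \end{proof}

\section{Lower bounds} \label{sec.sharp}

\subsection{Proof of Theorem \ref{thm.sharp}(a)}

The idea is to make the spectrum of a representation asymmetric under complex conjugation, in a way which is almost invisible to each individual trace.

\begin{proof}[Proof of Theorem \ref{thm.sharp}(a)] Choose a rational $t$ with $12\epsilon<t \leq 13\epsilon$, so that $t \leq 1/16$. Let $\chi$ be the Legendre symbol modulo $p$, which is odd, and put $\mu(x) = (1+t\chi(x))/p$. In arbitrarily large dimensions there is a representation
\[ \pi(g) = \sum_{x \in G} e^{2\pi igx/p}P_x \]
whose spectral projections satisfy $\tau(P_x) = \mu(x)$. The evaluation of the quadratic Gauss sum gives $\tau(\pi(g)) = i\kappa_g$ for $g \neq 0$, where $\kappa_g = t\chi(g)/\sqrt{p}$. Define
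\[ \alpha(g) = \pi(g)\exp\bigl(-i\kappa_g(\pi(g)+\pi(-g))\bigr). \]
Then $\|\alpha(g)-\pi(g)\|_{\op} \leq 2t/\sqrt{p}$, so $\|\alpha(g)\alpha(h)-\alpha(g+h)\|_2^2 \leq 36t^2/p$. For $g \neq 0$, expanding the exponential to first order gives
\[ |\tau(\alpha(g))| \leq \bigl|i\kappa_g-i\kappa_g(1+i\kappa_{2g})\bigr|+2\kappa_g^2 = 3t^2/p. \]
Since $36t^2 \leq 10^4\epsilon^2$, the map $\alpha$ is a $(G,10^4\epsilon^2/p)$-hyperlinear approximation.

Let $\beta$ be real, and let $\mathcal{J}$ be complex conjugation in the corresponding basis. Put $r = \max_g\|\pi(g)-\beta(g)\|_2$. The representation $\pi' = \mathcal{J}\pi\mathcal{J}$ satisfies $\|\pi(g)-\pi'(g)\|_2 \leq 2r$, and its spectral projections $P'_x$ have $\tau(P'_x) = \mu(-x)$. Averaging over $g$, we find
\[ 4r^2 \geq 2-2\sum_x\tau(P_xP'_x) \geq 2-2\sum_x\min\{\mu(x),\mu(-x)\} = \frac{2t(p-1)}{p} \geq \frac{4t}{3}. \]
On the other hand, $r^2 \leq 2\max_g\|\alpha(g)-\beta(g)\|_2^2+8t^2/p$, and $8t^2/p \leq t/6$. Therefore $\max_g\|\alpha(g)-\beta(g)\|_2^2 \geq t/12>\epsilon$. \end{proof}

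\subsection{Estimates for almost commuting unitaries}

The example for Clause (b) is Voiculescu's pair of almost commuting unitaries \cite{voiculescu}. We detect its distance from real or commuting pairs by a version of the winding number obstruction of \cite{kazhdan,EL}, applied at every dyadic scale. The resulting logarithm is analogous to the one in the finite Balian--Low theorem of Nitzan and Olsen \cite{NO}. For other quantitative work on almost commuting matrices in this norm, see \cite{glebsky,BK}.

\begin{proposition} \label{prop.cubic} Let $u,v,u',v' \in \Un(\cH)$, and put $w = uvu^\ast v^\ast$ and $w' = u'v'u'^\ast v'^\ast$. Then
\[ |\im\tau(w)-\im\tau(w')| \leq C\bigl(\|w-I\|_3^3+\|u-u'\|_3^3+\|v-v'\|_3^3\bigr). \]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.cubic}] Write $uu'^\ast = e^{iA}$, $vv'^\ast = e^{iB}$ and $w' = e^{iH}$, with $A,B,H$ self-adjoint and having spectra in $[-\pi,\pi]$. Each of these logarithms has $\|\cdot\|_3$-norm at most $\pi/2$ times the $\|\cdot\|_3$-distance from the corresponding unitary to $I$. Moreover,
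\[ \|w'-I\|_3 \leq \|w-I\|_3+2\|u-u'\|_3+2\|v-v'\|_3. \]
Direct multiplication shows that $w = e^{iH_1}\cdots e^{iH_5}$, where
\[ (H_1,\ldots,H_5) = (A,\ u'Bu'^\ast,\ H,\ -v'Av'^\ast,\ -B). \]
Let $\phi(s) = \tau(e^{isH_1}\cdots e^{isH_5})$. Then $\phi(0) = 1$ and $\phi'(0) = i\tau(H)$. The number $\phi''(0)$ is real, since the trace of a product of two self-adjoint operators is real. H\"older's inequality gives $|\phi'''(s)| \leq (\sum_j\|H_j\|_3)^3$. By Taylor's theorem,
\[ |\im\tau(w)-\tau(H)| \leq \frac{1}{6}\Bigl(\sum_j\|H_j\|_3\Bigr)^3. \]
We also have $|\im\tau(w')-\tau(H)| \leq \|H\|_3^3/6$. Adding these two bounds completes the proof. \end{proof}

The next argument is a form of Marchaud's inequality between first and second differences.

\begin{proposition} \label{prop.dyadic} For $u,u' \in \Un(\cH)$ we have
\[ \sum_{j \geq 0}4^{-j}\|u^{2^j}-u'^{\,2^j}\|_3^3 \leq C\|u-u'\|_2^2. \]
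\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.dyadic}] The map $\Pi(x) = uxu'^\ast$ is an isometry for $\|\cdot\|_2$ and $\|\cdot\|_{\op}$. Put
\[ x_j = \Pi^{2^j}(I)-I, \qquad y_j = \Pi^{2^j}(x_j)-x_j. \]
Then $\|x_j\|_p = \|u^{2^j}-u'^{\,2^j}\|_p$ and $x_{j+1} = \Pi^{2^j}(x_j)+x_j = 2x_j+y_j$. The parallelogram law gives $\|y_j\|_2^2 = 4\|x_j\|_2^2-\|x_{j+1}\|_2^2$, and summing the resulting telescoping series gives $\sum_j4^{-j}\|y_j\|_2^2 \leq 4\|x_0\|_2^2$. Since $\|y_j\|_{\op} \leq 4$, the sequence $t_j = 4^{-j/3}\|y_j\|_3$ satisfies $\sum_jt_j^3 \leq 16\|x_0\|_2^2$.

The sequence $s_j = 4^{-j/3}\|x_j\|_3$ lies in $\ell^3$. From $2x_j = x_{j+1}-y_j$ we get $s_j \leq 2^{-1/3}s_{j+1}+t_j/2$. Taking $\ell^3$ norms yields $(1-2^{-1/3})\|(s_j)\|_{\ell^3} \leq \frac{1}{2}\|(t_j)\|_{\ell^3}$, which proves the proposition. \end{proof}

\begin{proposition} \label{prop.log} There is an absolute constant $\theta_0>0$ such that the following holds for $0<\theta \leq \theta_0$. If $u,v \in \Un(\cH)$ satisfy $uv = e^{i\theta}vu$ and the pair $u',v' \in \Un(\cH)$ is real or commuting, then
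\[ \|u-u'\|_2^2+\|v-v'\|_2^2 \geq c\,\theta\log(1/\theta). \]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.log}] Let $k = 2^j$. The group commutator of $u^k$ and $v^k$ is $e^{i\theta k^2}I$, while that of $u'^k$ and $v'^k$ has real trace. Proposition \ref{prop.cubic} gives
\[ \sin(\theta k^2) \leq C\bigl((\theta k^2)^3+\|u^k-u'^k\|_3^3+\|v^k-v'^k\|_3^3\bigr). \]
If $\theta k^2$ is at most a small absolute constant $c_1<1$, the first term on the right can be absorbed into the left, and we obtain
\[ \theta \leq C\,4^{-j}\bigl(\|u^k-u'^k\|_3^3+\|v^k-v'^k\|_3^3\bigr). \]
For $\theta \leq \theta_0 = c_1^2$, this holds for at least $\frac{1}{2}\log_4(1/\theta)$ values of $j \geq 0$. Sum over these values and apply Proposition \ref{prop.dyadic}. \end{proof}

\subsection{Proof of Theorem \ref{thm.sharp}(b)}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(b)] Let $L$ be a large integer, $q = L^2$ and $\theta = 2\pi/q$. Let $f(j,k)$ be the weight proportional to $(L-|j|)_+(L-|k|)_+$, and let $n$ be the size of its support. Since $\sum_j(L-|j|)_+^2 = (2L^3+L)/3$, we have $\bd_f(e_1) = \bd_f(e_2) \leq 3/q$.

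On $\ell^2(\mathbb{Z}/q\mathbb{Z})$, let $u$ be multiplication by $x \mapsto e^{i\theta x}$ and let $v$ be the shift $\mathbf{1}_{\{x\}} \mapsto \mathbf{1}_{\{x+1\}}$, so that $uv = e^{i\theta}vu$. Let $d \geq nq^{10}$ be any multiple of $q^2$. Define $\alpha(j,k)$ to be the sum of $d/q$ copies of $u^jv^k$, and define $\beta$ to be the sum of $d/q^2$ copies of the permutation representation of $\mathbb{Z}^2$ on $(\mathbb{Z}/q\mathbb{Z})^2$. We check the remaining terms in Theorem \ref{thm.est}(b).
\begin{itemize}
\item Distinct points in the support of $f$ are distinct modulo $q$. So $\rho_f(\alpha)$ and $\rho_f(\beta)$ are both the diagonal matrix with entries $f(h)^2$.
\item The defects of $\beta$ vanish, as does $\df_f(\alpha,e_1)$. Since $vu^jv^k = e^{-i\theta j}u^jv^{k+1}$, we have $\df_f(\alpha,e_2) \leq \theta^2L^2 = 4\pi^2/q$.
\item We have $(n/d)^{1/10} \leq 1/q$.
\end{itemize}
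Thus for both generators the argument of $\psi$ is at most $t = 44/q$. Proposition \ref{prop.log}, applied to $\alpha(e_1)$ and $\alpha(e_2)$, gives a lower bound of $c\,\theta\log(1/\theta)$ for the squared distance to any real or commuting pair. For large $L$ this is at least an absolute constant multiple of $\psi(t)$. \end{proof}

\begin{thebibliography}{99}

\bibitem{AY} H. Araki and S. Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} 81 (1981).

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).

\bibitem{BKS} A. S. Bandeira, C. Kennedy and A. Singer. Approximating the little Grothendieck problem over the orthogonal and unitary groups. \emph{Math. Program.} 160 (2016).

\bibitem{BK} M. Bansil and I. Kachkovskiy. On almost commuting matrices with respect to the normalized Hilbert--Schmidt norm. arXiv:2608.31000.

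\bibitem{burton} P. Burton. Hyperlinear approximations to amenable groups come from sofic approximations. arXiv:2110.03076.

\bibitem{BCJM} P. Burton, M. Chaudkhari, K. Juschenko and K. Muliarchyk. Hyperlinear approximations to amenable groups come from sofic approximations. arXiv:2311.09202.

\bibitem{BJ} P. Burton and K. Juschenko. The dyadic de Cornulier--Thom group is hyperlinear and nonsofic. arXiv:2612.02968.

\bibitem{connes} A. Connes. Classification of injective factors. \emph{Ann. of Math.} 104 (1976).

\bibitem{DV} A. Dogon and T. Vidick. Polynomial Hilbert--Schmidt stability of the lamplighter group. arXiv:2607.20135.

\bibitem{ES} G. Elek and E. Szab\'o. Sofic representations of amenable groups. \emph{Proc. Amer. Math. Soc.} 139 (2011).

\bibitem{EL} R. Exel and T. Loring. Almost commuting unitary matrices. \emph{Proc. Amer. Math. Soc.} 106 (1989).

\bibitem{glebsky} L. Glebsky. Almost commuting matrices with respect to normalized Hilbert--Schmidt norm. arXiv:1002.3082.

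\bibitem{haagerup} U. Haagerup. A new proof of the equivalence of injectivity and hyperfiniteness for factors on a separable Hilbert space. \emph{J. Funct. Anal.} 62 (1985).

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen. A new application of random matrices: $\mathrm{Ext}(C^\ast_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math.} 162 (2005).

\bibitem{HS} D. Hadwin and T. Shulman. Stability of group relations under small Hilbert--Schmidt perturbations. \emph{J. Funct. Anal.} 275 (2018).

\bibitem{kazhdan} D. Kazhdan. On $\varepsilon$-representations. \emph{Israel J. Math.} 43 (1982).

\bibitem{NO} S. Nitzan and J.-F. Olsen. Balian--Low type theorems in finite dimensions. \emph{Math. Ann.} 373 (2019).

\bibitem{pestov} V. Pestov. Hyperlinear and sofic groups: a brief guide. \emph{Bull. Symbolic Logic} 14 (2008).

\bibitem{voiculescu} D. Voiculescu. Asymptotically commuting finite rank unitary operators without commuting approximants. \emph{Acta Sci. Math. (Szeged)} 45 (1983).

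\end{thebibliography}

\end{document}
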